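\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\RP}{\mathbb{RP}^2}

\title[Twisted Hurwitz numbers and root systems]{Twisted Hurwitz numbers: Parabolic bundles, root systems and tilings of the projective plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Twisted Hurwitz numbers count branched coverings by surfaces that need not be orientable. They are the values at $b=1$ of the $b$-Hurwitz numbers. We show that all $b$-Hurwitz numbers, for any number of ramification profiles and any genus, are leading coefficients of a count of indecomposable parabolic bundles over finite fields. When the ramification data have non-negative curvature, this gives closed formulae for coverings by the sphere and the projective plane as sums over a root system. We deduce exact counts of convex tilings of the projective plane. For instance, the weighted number of convex triangulations with $2N$ triangles is $\frac{41}{311040}\sigma_4(N)$. We also count projective fullerenes.
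\end{abstract}
\maketitle

\section{Introduction}

Hurwitz numbers count branched coverings of the sphere with prescribed ramification. For two special profiles and simple ramification elsewhere, they can be computed by tropical geometry. For three or more special profiles, they count maps with prescribed vertex and face degrees, and few closed formulae are known. This paper treats the second situation, for non-orientable as well as orientable surfaces.

\subsection{Twisted Hurwitz numbers and the parameter $b$.}
Goulden and Jackson \cite{GJ96} replaced Schur functions by Jack functions in the generating series of Hurwitz numbers. The resulting coefficients depend on a parameter $b$. At $b=0$ they count orientable coverings and at $b=1$ all coverings. Chapuy and Do\l\k{e}ga \cite{CD22} developed this into the theory of $b$-Hurwitz numbers and asked for the geometry behind the deformation.

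For two special profiles, Hahn and Markwig \cite{HM22}, building on \cite{BF21}, gave a tropical correspondence theorem at $b=1$. It was extended to all $b$ in \cite{FHKM25}. For arbitrary profiles, the coefficients are polynomials in $b$ \cite{DF17}, and Mozgovoy \cite{Moz26} studied them as intersection numbers on Hilbert schemes of points.

\subsection{Coverings of non-negative curvature.}
A triangulation is \emph{convex} if all vertices have degree at most six. Thurston \cite{Thu98} parametrised convex triangulations of the sphere by a Hermitian lattice. Engel and Smillie \cite{ES18} used its theta function to prove that the weighted number of oriented ones with $2N$ triangles is
\begin{equation}\label{eq:ES}
\frac{809}{2^{15}\,3^{13}\,5^2}\,\sigma_9(N),\qquad\text{where }\sigma_a(N)=\sum_{M\mid N}M^a .
\end{equation}
They also treated squares and hexagons, and fullerenes were counted in \cite{EGS25}. Related results are the solution of almost flat planar quadrangulations in \cite{KSW96} and the quasimodularity theorem of \cite{Eng21}. All of these concern orientable surfaces. Fullerenes on the projective plane were studied in \cite{DFRR00}, and we know of no earlier exact count of any family of convex tilings of that surface.

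\subsection{Results.}
We prove a correspondence theorem in which parabolic bundles on $\mathbb P^1$ over $\mathbb F_q$ take the place of tropical covers (Theorem \ref{thm:corr}). It holds for all $b$, all genera and all ramification data. The count of bundles depends on $q$ and on a variable $t$ recording the degree, and $b$ is the direction in which $(q,t)$ approaches $(1,1)$.

For non-negative curvature, the indecomposable bundles are classified by a finite or affine root system. Coverings by the sphere are then counted by a sum of trilogarithms over the roots, and coverings by $\RP$ by the same sum of dilogarithms (Theorem \ref{thm:roots}). From this we obtain the counts of convex tilings of $\RP$ by triangles, squares and hexagons (Theorem \ref{thm:tilings}) and of projective fullerenes (Theorem \ref{thm:full}). The same computation gives a short new proof of \eqref{eq:ES}.

The two deep inputs are Mellit's theorem on the series of Hausel, Letellier and Rodriguez-Villegas \cite{HLV11,Mel18,Mel20}, and Crawley-Boevey's version of Kac's theorem \cite{CB10}. The idea of viewing the Goulden--Jackson series as a limit of a Macdonald series appears in \cite{BD24}. Trilogarithm sums over roots occur in the quantum cohomology of ADE resolutions \cite{BG08}.

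We do not prove the positivity conjecture of Goulden and Jackson, which is the main open problem of the subject. Section \ref{sec:towards} explains what the correspondence says about it.

\section{Twisted Hurwitz numbers with arbitrary ramification}

Fix $k\ge3$. A \emph{passport} of degree $n$ is a tuple $\Lambda=(\Lambda^1,\dots,\Lambda^k)$ of partitions of $n$. Let $\ell(\Lambda)$ be its total number of parts, and put
\[
\gamma=\gamma(\Lambda)=(k-2)n+2-\ell(\Lambda).
\]

We use generalised branched coverings $f\colon S\to\overline{\mathbb H}$ as in \cite{CD22,HM22}, with $S$ closed and connected, and with profile $\Lambda^i$ over the $i$-th of $k$ boundary points. Such a covering consists of $2n$ copies of a $k$-gon, glued along their sides by perfect matchings $m_1,\dots,m_k$. The cycles of $m_i\cup m_{i+1}$ have lengths $2\Lambda^i_1,2\Lambda^i_2,\dots$, with $i$ taken modulo $k$. The surface $S$ has Euler characteristic $2-\gamma$.

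\begin{definition}[Hurwitz numbers of a surface]
We set $N_S(\Lambda)=\sum_{[f]}1/|\Aut(f)|$, where the sum runs over the coverings with passport $\Lambda$ and source homeomorphic to $S$.
\end{definition}

Let $\alpha=1+b$. Let $J_\lambda=\sum_\mu\theta_\mu(\lambda)p_\mu$ be the Jack function with parameter $\alpha$. Its squared norm is
\[
j_\lambda=\prod_{\square\in\lambda}(\alpha a+l+1)(\alpha a+l+\alpha),
\]
where $a$ and $l$ are the arm and leg lengths of the box.

\begin{definition}[$b$-Hurwitz numbers]
For alphabets $X_1,\dots,X_k$, write $p_\Lambda=\prod_ip_{\Lambda^i}(X_i)$. We define $H_\Lambda(b)$ by
\[
\tau=\sum_\lambda\frac{J_\lambda(X_1)\cdots J_\lambda(X_k)}{j_\lambda},\qquad
\alpha\log\tau=\sum_\Lambda H_\Lambda(b)\,p_\Lambda .
\]
\end{definition}

For $\alpha=2$, the number $\theta_\mu(\lambda)$ is an eigenvalue of the graph joining two matchings whose union has type $\mu$. The corresponding eigenspace has dimension $(2n)!/j_\lambda$ \cite[VII.2]{Mac95}. Taking a trace shows that $(2n)!\,[p_\Lambda]\tau$ counts tuples of matchings as above. For $\alpha=1$, Frobenius' formula counts oriented coverings. We thus have the known identities \cite{GJ96,CD22}
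\begin{equation}\label{eq:b01}
H_\Lambda(1)=2\sum_{S}N_S(\Lambda),\qquad H_\Lambda(0)=2\sum_{S\text{ orientable}}N_S(\Lambda).
\end{equation}

\begin{remark}[Two special profiles]
Let $\Lambda$ consist of $\mu$, $\nu$ and $r=g-1+\ell(\mu)+\ell(\nu)$ copies of $(2,1,\dots,1)$, so that $\gamma=g+1$. The transitivity condition in \cite{HM22} selects the non-orientable coverings. The twisted double Hurwitz number defined there is
\[
\tilde h_g(\mu,\nu)=2^{r-1}\bigl(H_\Lambda(1)-H_\Lambda(0)\bigr).
\]
For $g=1$, $\mu=(4)$ and $\nu=(2,2)$ this gives $4(54-14)=160$, in agreement with the tropical count in \cite{HM22}.
\end{remark}

\section{Indecomposable parabolic bundles}

Fix $k$ rational points on $\mathbb P^1$ over $\mathbb F_q$. A \emph{parabolic bundle} is a vector bundle with a flag in the fibre over each of these points. Its \emph{type} $\mu=(\mu_{ij})$ lists the dimensions of the successive quotients of the flags. We write $X_i=(x_{i1},x_{i2},\dots)$ and $x^\mu=\prod x_{ij}^{\mu_{ij}}$.

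\begin{definition}[Count of indecomposables]
Let $A_{\mu,d}(q)$ be the number of isomorphism classes of absolutely indecomposable parabolic bundles of type $\mu$ and degree $-d$ that have no subbundle of positive degree. We set
\[
A_\mu(q,t)=(1-t)\sum_{d\ge0}A_{\mu,d}(q)\,t^d,\qquad \mathcal A(q,t)=\sum_\mu A_\mu(q,t)\,x^\mu ,
\]
where $\mu$ runs over the types of positive rank.
\end{definition}

Let $\psi_m$ be the operation of raising all variables, including $q$ and $t$, to the $m$-th power. Let $\tilde H_\lambda$ be the modified Macdonald polynomial, and put
\[
w_\lambda=\prod_{\square\in\lambda}(q^a-t^{l+1})(q^{a+1}-t^l).
\]

\begin{theorem}[Mellit, {\cite[Corollary 5.9 and Section 7]{Mel20}}, \cite{Mel18}]\label{thm:mellit}
Each $A_\mu(q,t)$ is a polynomial in $q$ and $t$, and
\[
\log\sum_\lambda\frac{\tilde H_\lambda(X_1;q,t)\cdots\tilde H_\lambda(X_k;q,t)}{w_\lambda}
=\sum_{m\ge1}\frac{\psi_m\mathcal A}{m\,(q^m-1)(1-t^m)} .
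\]
\end{theorem}

In particular, $\mathcal A$ is symmetric in each alphabet. Since $\tilde H_\lambda(X;q,t)=\tilde H_{\lambda'}(X;t,q)$, we also have $\mathcal A(q,t)=\mathcal A(t,q)$.

\begin{lemma}\label{lem:stable}
For large $d$, the number of all absolutely indecomposable parabolic bundles of type $\mu$ and degree $-d$ is $A_\mu(q,1)$.
\end{lemma}

\begin{proof}
Suppose the underlying bundle is $E'\oplus E''$, where the degree of each line summand of $E'$ exceeds that of each line summand of $E''$ by at least $k-1$. Then homomorphisms $E''\to E'$ can take arbitrary values at the $k$ points. They can therefore be used to split all flags at once, and the parabolic bundle decomposes.

So the degrees of the line summands of an indecomposable parabolic bundle have bounded gaps. For large $d$ they are all negative, and the condition on subbundles is empty. Finally, $A_{\mu,d}(q)=A_\mu(q,1)$ for large $d$, because $A_\mu(q,t)$ is a polynomial.
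\end{proof}

\section{The Correspondence Theorem}

For an alphabet $X$, define symmetric functions $u_j$ by
\[
\prod_{x\in X}(1-xz)=1-\sum_{j\ge1}u_jz^j .
\]
Thus $u_j=(-1)^{j-1}e_j$, where $e_j$ is the elementary symmetric function. The products $u_\Lambda=\prod_{i,j}u_{\Lambda^i_j}(X_i)$ form a basis, and $[u_\Lambda]$ denotes a coefficient in this basis. For a passport of degree $n$, put
\[
Z_\Lambda(q,t)=\sum_{m\mid n}\frac{[u_\Lambda]\,\psi_m\mathcal A}{m\,(q^m-1)(1-t^m)} .
\]

\begin{theorem}[Correspondence Theorem]\label{thm:corr}
For every passport $\Lambda$ and every $\alpha=1+b>0$, we have
\[
Z_\Lambda(e^{-\alpha\epsilon},e^{\epsilon})=\frac{H_\Lambda(b)}{\alpha}\,\epsilon^{\gamma-2}+O(\epsilon^{\gamma-1})\qquad\text{as }\epsilon\to0 .
\]
\end{theorem}

\begin{proof}
Put $q=e^{-\alpha\epsilon}$, $t=e^\epsilon$ and $T=1/t$, so that $q=T^\alpha$. By definition, $\tilde H_\lambda$ is a power of $t$ times the integral Macdonald function $J_\lambda(X;q,T)$, with each $p_j$ replaced by $p_j/(1-T^j)$. By \cite[VI.10]{Mac95}, the function $J_\lambda(X;T^\alpha,T)/(1-T)^{|\lambda|}$ tends to the Jack function $J_\lambda$ as $T\to1$.

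Write $\bar p_j=p_j/j$. Since $1-T^j=j\epsilon+O(\epsilon^2)$, for $|\lambda|=n$ we get
\[
[\bar p_\mu]\tilde H_\lambda=\epsilon^{\,n-\ell(\mu)}\bigl(\theta_\mu(\lambda)+O(\epsilon)\bigr),\qquad
w_\lambda=\epsilon^{2n}\bigl(j_\lambda+O(\epsilon)\bigr).
\]
Let $\Omega$ be the sum over $\lambda$ in Theorem \ref{thm:mellit}. It follows that
\[
[\bar p_\Lambda]\Omega=\epsilon^{\,(k-2)n-\ell(\Lambda)}\bigl([p_\Lambda]\tau+O(\epsilon)\bigr).
\]
The exponent equals $\gamma-2$ and is additive under unions of passports. Hence the same estimate holds for the logarithms:
\[
[\bar p_\Lambda]\log\Omega=\epsilon^{\gamma-2}\bigl(H_\Lambda(b)/\alpha+O(\epsilon)\bigr).
\]

Now $\bar p_j$ equals $u_j$ plus a combination of products of two or more $u$'s. So $u_\Lambda$ occurs in $\bar p_\Lambda$ with coefficient $1$, and otherwise only in those $\bar p_{\Lambda'}$ with $\ell(\Lambda')<\ell(\Lambda)$. These have $\gamma(\Lambda')>\gamma(\Lambda)$, so they contribute only to the error term. Finally, $[u_\Lambda]\log\Omega=Z_\Lambda$ by Theorem \ref{thm:mellit}.
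\end{proof}

The leading coefficient in $b$ depends only on the numbers $A_\mu(q,1)$. Put
\[
K_\Lambda(q)=\sum_{m\mid n}\frac{[u_\Lambda]\,\psi_m\mathcal A(q,1)}{m^2\,(1-q^m)} .
\]

\begin{corollary}\label{cor:low}
Let $\gamma\ge0$. Then $H_\Lambda(b)=\sum_{0\le 2i\le\gamma}a_i\,(1+b)^ib^{\gamma-2i}$ with rational numbers $a_i$, and
\[
K_\Lambda(q)=a_0\,(1-q)^{\gamma-1}+O\bigl((1-q)^{\gamma}\bigr)\qquad\text{as }q\to1.
\]
Moreover,
\[
a_0=\begin{cases}2N_{S^2}(\Lambda)&\text{if }\gamma=0,\\ 2N_{\RP}(\Lambda)&\text{if }\gamma=1,\\ 2N_{\mathrm{Klein}}(\Lambda)-2N_{\mathrm{torus}}(\Lambda)&\text{if }\gamma=2.\end{cases}
\]
\end{corollary}

The first assertion recovers the known polynomial structure; see \cite{DF17,Moz26}.

\begin{proof}
The function $\Phi(\epsilon_1,\epsilon_2)=\epsilon_1\epsilon_2Z_\Lambda(e^{-\epsilon_1},e^{\epsilon_2})$ is analytic at the origin, since the $A_\mu$ are polynomials. By Theorem \ref{thm:corr},
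\[
\Phi(\alpha\epsilon,\epsilon)=H_\Lambda(b)\,\epsilon^\gamma+O(\epsilon^{\gamma+1})\qquad\text{for all }\alpha>0.
\]
So the Taylor series of $\Phi$ has no terms of degree below $\gamma$, and its part of degree $\gamma$ takes the value $H_\Lambda(b)$ at $(\alpha,1)$.

The symmetry in $q$ and $t$ gives $\Phi(\epsilon_1,\epsilon_2)=\Phi(-\epsilon_2,-\epsilon_1)$. Hence the part of degree $\gamma$ has the form $\sum_i a_i(\epsilon_1\epsilon_2)^i(\epsilon_1-\epsilon_2)^{\gamma-2i}$. The expansion of $K_\Lambda$ follows from $\Phi(\epsilon,0)=\epsilon K_\Lambda(e^{-\epsilon})$.

The values of $a_0$ follow from \eqref{eq:b01}. For $\gamma=2$, it gives $a_1=2N_{\mathrm{torus}}$ and $a_0+2a_1=2N_{\mathrm{torus}}+2N_{\mathrm{Klein}}$.
\end{proof}

\section{A count of twisted Hurwitz numbers by roots}

A passport has \emph{non-negative curvature} if there are integers $d_1,\dots,d_k$ such that every part of $\Lambda^i$ is at most $d_i$ and
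\begin{equation}\label{eq:tame}
\sum_{i=1}^k\Bigl(1-\frac1{d_i}\Bigr)\le2 .
\end{equation}
In that case $\gamma\le2$. Equality forces equality in \eqref{eq:tame} and forces all parts of $\Lambda^i$ to equal $d_i$. We call such a passport \emph{flat}; it describes unbranched coverings of a flat orbifold. All other coverings of non-negative curvature have source $S^2$ or $\RP$.

From now on, $X_i$ has exactly $d_i$ variables. This sets $u_j(X_i)=0$ for $j>d_i$ and does not affect the coefficients $[u_\Lambda]$ that we need. A type $\mu$ of rank $\rho$ is then a dimension vector for the star-shaped graph with legs of lengths $d_i-1$. The quadratic form of this graph is
\[
Q(\mu)=\frac12\Bigl(\sum_{i,j}\mu_{ij}^2-(k-2)\rho^2\Bigr).
\]
By \eqref{eq:tame}, the graph is a finite or affine Dynkin diagram. Its real roots are the vectors with $Q=1$. In the affine case, its imaginary roots are the vectors with $\mu_{ij}=\rho/d_i$. Put
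\[
R=\sum_{\rho\ge1,\ Q(\mu)=1}x^\mu .
\]

\begin{theorem}\label{thm:roots}
Let $\Lambda$ be a passport of degree $n$ and non-negative curvature. Then
\begin{align*}
2N_{S^2}(\Lambda)&=\sum_{m\mid n}\frac{[u_\Lambda]\,\psi_mR}{m^3}&&\text{if }\gamma=0,\\
4N_{\RP}(\Lambda)&=\sum_{m\mid n}\frac{[u_\Lambda]\,\psi_mR}{m^2}&&\text{if }\gamma=1 .
\end{align*}
If $\gamma=1$, the first sum vanishes.
\end{theorem}

\begin{proof}
Parabolic bundles with flags of $d_i$ steps are the vector bundles on the weighted projective line with weights $d_i$. We apply \cite[Theorem 1]{CB10}. Over an algebraically closed field, an indecomposable one of type $\mu$ and given degree exists if and only if $\mu$ is a root, and it is unique if $\mu$ is a real root. Automorphism groups of parabolic bundles are connected. By Lang's theorem, the unique indecomposable therefore has exactly one form over $\mathbb F_q$.

By Lemma \ref{lem:stable}, the difference $\mathcal A(q,1)-R$ involves only imaginary roots. For such a root, $\psi_mx^\mu$ is, up to sign, a monomial in the $u_{d_i}(X_i)$. It contributes only to flat passports. Thus for $\gamma\le1$,
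\[
K_\Lambda(e^{-\epsilon})=\sum_{m\mid n}\frac{[u_\Lambda]\,\psi_mR}{m^2}\Bigl(\frac1{m\epsilon}+\frac12+O(\epsilon)\Bigr).
\]
All three claims follow by comparison with Corollary \ref{cor:low}.
\end{proof}

In the affine cases $R$ is easy to write down. For an alphabet of $d$ variables, put $\phi_\rho=e_d^{\lfloor\rho/d\rfloor}\,e_{\rho\bmod d}$, where $e_0=1$.

\begin{lemma}\label{lem:R}
Let $(d_i)$ be one of $(6,3,2)$, $(4,4,2)$, $(3,3,3)$ and $(2,2,2,2)$, and let $\delta=\max d_i$. Then
\[
R=\sum_{\delta\nmid\rho}\ \prod_i\phi_\rho(X_i)+\sum_{\delta\mid\rho}\ \prod_i\phi_\rho(X_i)\cdot\sum_i\sum_{a\ne a'}\frac{x_{ia}}{x_{ia'}} .
\]
\end{lemma}

\begin{proof}
Since $\sum 1/d_i=k-2$, we have $2Q(\mu)=\sum_{i,j}(\mu_{ij}-\rho/d_i)^2$. The contribution of the $i$-th leg is at least $c(d_i-c)/d_i$, where $c=\rho\bmod d_i$. Equality holds exactly for the monomials of $\phi_\rho(X_i)$.

If $\delta\nmid\rho$, these minima add up to $2$. For $(6,3,2)$ the sums are $\frac56+\frac23+\frac12$, $\frac43+\frac23$ and $\frac32+\frac12$. For $(4,4,2)$ they are $\frac34+\frac34+\frac12$ and $1+1$. In the remaining two cases they are $3\cdot\frac23$ and $4\cdot\frac12$.

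If $\delta\mid\rho$, then $2Q=2$ means that exactly two entries differ from $\rho/d_i$. They lie on the same leg and differ from $\rho/d_i$ by $+1$ and $-1$.
\end{proof}

\begin{example}
Let $\Lambda=((2),(2),(2))$, so that $\gamma=1$. The parts of $R$ of ranks $1$ and $2$ are $\prod_ip_1(X_i)$ and $\prod_ie_2(X_i)$. We have $e_2=-u_2$ and $p_2=2u_2+u_1^2$. Hence $4N_{\RP}=-1+8/4=1$. There is indeed one such covering, and it has four automorphisms. The sum with $m^{-3}$ is $-1+8/8=0$.
\end{example}

\section{Convex tilings of the projective plane}

Let $(p,d)$ be one of $(3,6)$, $(4,4)$ and $(6,3)$. A \emph{tiling} is a map all of whose faces have degree $p$. Loops and multiple edges are allowed. It is \emph{convex} if the curvature $\kappa_v=d-\deg v$ is non-negative at every vertex. As in \cite{ES18}, we give a convex tiling the weight
\[
\frac1{|\Aut|}\prod_v\frac{(1-\kappa_v/d)^{\kappa_v-1}}{\kappa_v!},
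\]
except that here $\Aut$ is the full automorphism group of the map.

Let $\chi$ be the non-trivial character modulo $3$, and put
\[
S_a(N)=\sum_{Mr=N}\chi(M)M^a,\qquad T_a(N)=\sum_{Mr=N}\chi(r)M^a .
\]
All divisor sums are zero at non-integers.

\begin{theorem}\label{thm:tilings}
The weighted number of convex tilings of $\RP$ is
\begin{align*}
&\frac{41}{311040}\,\sigma_4(N)&&\text{for $2N$ triangles},\\
&\frac{5\,\sigma_2(N)-12\,\sigma_2(N/2)}{384}&&\text{for $N$ squares},\\
&\frac{7\,T_1(N)-S_1(N)}{24}&&\text{for $N$ hexagons}.
\end{align*}
\end{theorem}

We prepare the proof with two lemmas. By barycentric subdivision, a tiling with $F$ faces and vertex degrees $\nu$ is the same as a covering of degree $n=pF$ with passport $(\nu,(p,\dots,p),(2,\dots,2))$. The automorphism groups agree, and Euler's formula reads
\begin{equation}\label{eq:GB}
\sum_j(d-\nu_j)=d\,(2-\gamma).
\end{equation}

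We take $(d_1,d_2,d_3)=(d,p,2)$ and write $X_1=(x_a)$ with $a\in\mathbb Z/d$. We specialise $X_2$ to the $p$-th roots of unity and $X_3$ to $(1,-1)$. Then $u_p(X_2)=u_2(X_3)=1$, and the other $u_j$ vanish on these two alphabets.

For $c\in\{2,3\}$, let $G_c$ be the degree $n$ part of $\sum_m m^{-c}\psi_mR$, specialised in this way. It is a combination of the $u_\nu(X_1)$. By Theorem \ref{thm:roots}, the coefficients with $\gamma=1$ in $G_2$ and with $\gamma=0$ in $G_3$ count tilings.

\begin{lemma}\label{lem:subst}
Let $\zeta=e^{2\pi i/d}$, and substitute $x_a=\zeta^a\exp(s\zeta^a/d)$. Then $[s^d]G_2$ is four times the weighted number of convex tilings of $\RP$. Likewise, $[s^{2d}]G_3$ is twice the weighted number of convex tilings of $S^2$.
\end{lemma}

\begin{proof}
Let $1\le j<d$ and $\kappa=d-j$. Expanding the exponential and summing over $a$ gives
\[
\frac{p_j}{j}=\frac{(1-\kappa/d)^{\kappa-1}}{\kappa!}\,s^\kappa+O(s^{\kappa+d}).
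\]
A product of two or more power sums of total degree $j$ is $O(s^{\kappa+d})$. So the same expansion holds for $u_j$. Moreover $u_d=1$ exactly, because $\sum_a\zeta^a=0$.

By \eqref{eq:GB}, the monomial $u_\nu$ becomes the product of the vertex weights times $s^{d(2-\gamma)}(1+O(s^d))$. For flat $\nu$ it becomes exactly $1$. This proves the first claim. For the second, we use in addition that the coefficients of $G_3$ with $\gamma=1$ vanish, by Theorem \ref{thm:roots}.
\end{proof}

Below, a condition in square brackets stands for its indicator function. We write $x^m$ for the alphabet $(x_a^m)$, and $p_m=\sum_a x_a^m$ for $m\in\mathbb Z$.

\begin{lemma}\label{lem:G}
For $2N$ triangles we have, when $u_6(X_1)=1$ and up to an additive constant,
\begin{multline*}
G_c=\sum_{Mr=N}M^{-c}\Bigl(p_Mp_{-M}+[2\nmid r]\,2^{1-c}\,e_3(x^{2M})\\
+[3\nmid r]\,3^{1-c}(-1)^M\,e_2(x^{\pm3M})+[\gcd(r,6)=1]\,6^{1-c}\,p_{\pm6M}\Bigr),
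\end{multline*}
where the sign $\pm$ is $\chi(r)$.
\end{lemma}

\begin{proof}
We apply Lemma \ref{lem:R} with $m\rho=6N$. Here $e_6(X_1)=e_2(X_3)=-1$ and $e_3(X_2)=1$. There are four cases, according to $\gcd(\rho,6)$.
\begin{itemize}
\item $(m,\rho)=(M,6r)$. The product of the $\psi_m\phi_\rho$ is $1$. The sum over $i$ is $p_Mp_{-M}$ plus a constant.
\item $(m,\rho)=(2M,3r)$ with $2\nmid r$. The three legs contribute $e_3(x^m)$, $1$ and $2$.
\item $(m,\rho)=(3M,2r)$ with $3\nmid r$. The second leg contributes $3$. For $r\equiv1\bmod3$, the other two legs together contribute $(-1)^Me_2(x^m)$. For $r\equiv2\bmod 3$, they contribute $e_4(x^m)=(-1)^Me_2(x^{-m})$.
\item $(m,\rho)=(6M,r)$ with $\gcd(r,6)=1$. The three legs contribute $p_{\pm m}$, $3$ and $2$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tilings} and of \eqref{eq:ES}]
Under the substitution of Lemma \ref{lem:subst}, we have for integers $k_a$
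\begin{equation}\label{eq:mono}
[s^w]\prod_ax_a^{mk_a}=\frac{(m/d)^w}{w!}\;\zeta^{\,m\sum_a ak_a}\Bigl(\sum_ak_a\zeta^a\Bigr)^w .
\end{equation}

\emph{Triangles.} Let $(c,w)$ be $(2,6)$ or $(3,12)$. Put
\[
h=w-c,\qquad C=(-27)^{w/6},\qquad D=2^w,\qquad \eta_2=2[2\mid M]-1,\qquad\eta_3=3[3\mid M]-1 .
\]
We sum the last two factors of \eqref{eq:mono} over the monomials of each term of Lemma \ref{lem:G}.
\begin{itemize}
\item In $p_Mp_{-M}$, the pairs with $a-a'=\pm1$, $\pm2$ and $3$ give $6\eta_2\eta_3$, $6C\eta_3$ and $6D\eta_2$.
\item In $e_3(x^{2M})$, the six consecutive triples give $6D$. The twelve triples containing an antipodal pair give $6\eta_3$. The other two triples give $0$.
\item In $(-1)^Me_2(x^{\pm3M})$, the pairs at distance $1$, $2$ and $3$ give $6C$, $6\eta_2$ and $0$.
\item The term $p_{\pm6M}$ gives $6$.
\end{itemize}
Adding these up, we find
\[
[s^w]G_c=\frac{6}{6^w\,w!}\sum_{Mr=N}M^h\Bigl(\bigl(\eta_2+2^{h+1}[2\nmid r]+C\bigr)\bigl(\eta_3+3^{h+1}[3\nmid r]+D\bigr)-CD\Bigr).
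\]

Now consider the Dirichlet series $\sum_{M,r}M^h(Mr)^{-z}$. For a prime $l$, inserting $[l\mid M]$ multiplies it by $l^{h-z}$, and inserting $[l\mid r]$ multiplies it by $l^{-z}$. Conditions at different primes act independently. So inserting $\eta_l+l^{h+1}[l\nmid r]$ multiplies the series by
\[
l^{h+1-z}-1+l^{h+1}(1-l^{-z})=l^{h+1}-1 ,
\]
which does not depend on $z$. Hence
\[
[s^w]G_c=\frac{(2^{h+1}-1+C)(3^{h+1}-1+D)-CD}{6^{w-1}\,w!}\;\sigma_h(N).
\]
For $w=6$, the numerator is $4\cdot306+1728=2952$ and the constant is $41/77760$. Dividing by $4$ gives the first formula. For $w=12$, the numerator is $1752\cdot63144-729\cdot4096=809\cdot133056$, and we obtain \eqref{eq:ES}.

\emph{Squares.} Here $m\rho=4N$. The pairs $(m,\rho)$ are $(M,4r)$ for all $r$, and $(2M,2r)$ and $(4M,r)$ for odd $r$. The factor $\psi_{2M}e_2(X_2)$ is $6$ for even $M$ and $-2$ for odd $M$. Up to a constant, Lemma \ref{lem:R} gives
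\[
G_2=\sum_{Mr=N}M^{-2}\Bigl(p_Mp_{-M}+[2\nmid r]\Bigl(\tfrac14\,\psi_{2M}e_2(X_2)\cdot e_2(x^{2M})+\tfrac12\,p_{\pm4M}\Bigr)\Bigr),
\]
where $r\equiv\pm1\bmod4$. By \eqref{eq:mono},
\[
[s^4]G_2=\frac1{1536}\sum_{Mr=N}M^2\Bigl(16(-1)^M-8\cos\tfrac{\pi M}2+[2\nmid r]\bigl(96-64[2\mid M]\bigr)\Bigr).
\]
With $y=2^{-z}$, the bracket multiplies the Dirichlet series of $\sigma_2$ by
\[
16(8y-1)+(32y-256y^2)+(1-y)(96-256y)=80-192y .
\]
Dividing by $4$ gives the second formula.

\emph{Hexagons.} The pairs $(m,\rho)$ are those of Lemma \ref{lem:G}, with the first two legs exchanged. The terms $(2M,3r)$ are now constant. Up to a constant, and with $\pm=\chi(r)$,
\[
G_2=\sum_{Mr=N}M^{-2}\Bigl(p_Mp_{-M}+[3\nmid r]\,\frac{1+4[2\mid M]}3\,p_{\mp3M}+[\gcd(r,6)=1]\,\frac13\,p_{\pm6M}\Bigr).
\]
By \eqref{eq:mono},
\[
[s^3]G_2=\frac1{162}\sum_{Mr=N}M\Bigl(-27\chi(M)+\chi(r)\bigl(216[2\nmid r]-27-108[2\mid M]\bigr)\Bigr).
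\]
The two terms involving $T_1(N/2)$ cancel, and $(189\,T_1(N)-27S_1(N))/162$ remains. Dividing by $4$ gives the third formula.
\end{proof}

\begin{example}
There are two triangulations of $\RP$ with two triangles. One has vertex degrees $(5,1)$ and two automorphisms. The other has vertex degrees $(4,2)$ and four automorphisms. Their weights add up to $\frac1{311040}+\frac1{7776}=\frac{41}{311040}$.
\end{example}

\begin{remark}[Modularity]
The generating series of \eqref{eq:ES} is, up to its constant term, an Eisenstein series. Its analogue for $\RP$ is not quasimodular. Indeed, by the Mellin transform, the expansion of $\sum_N\sigma_4(N)e^{-N\epsilon}$ at $\epsilon=0$ contains $\epsilon^j$ for every odd $j>0$. For a quasimodular form, this expansion has only finitely many terms.
\end{remark}

Theorem \ref{thm:roots} applies equally to each individual curvature profile. We work out the best known one. A \emph{projective fullerene} is a trivalent map on $\RP$ whose faces are pentagons and hexagons. Equivalently, it is a spherical fullerene together with an antipodal symmetry.

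\begin{theorem}\label{thm:full}
Let $P(N)=\sum1/|\Aut|$, summed over the projective fullerenes with $2N$ vertices. Then
\begin{align*}
311040\,P(N)={}&41\sigma_4(N)-20S_3(N)-540T_3(N)\\
&+2550\sigma_2(N)-3240\sigma_2(N/2)-4320\sigma_2(N/3)\\
&+1060S_1(N)+3240S_1(N/2)-5940T_1(N)-9720T_1(N/2)\\
&+2849\sigma_0(N)+1215\sigma_0(N/2)+1120\sigma_0(N/3).
\end{align*}
\end{theorem}

\begin{proof}
The dual map is a triangulation with six vertices of degree five and all others of degree six. So $4P(N)=[s^6]G_2$, where we put $u_6=1$, $u_5=s$ and $u_1=\dots=u_4=0$. The $x_a$ are then the roots of $x^6=1+sx$. For every integer $m\ne0$, Lagrange inversion gives
\[
p_m=6\,[6\mid m]+\sum_{\substack{\kappa\ge1\\ 6\mid m+\kappa}}\frac{m\,s^\kappa}{\kappa!}\prod_{i=1}^{\kappa-1}\Bigl(\frac{m+\kappa}6-i\Bigr).
\]
We insert this into Lemma \ref{lem:G}, using
\[
2e_2(x^m)=p_m^2-p_{2m},\qquad 6e_3(x^m)=p_m^3-3p_mp_{2m}+2p_{3m}.
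\]
The result is
\[
24\cdot311040\,P(N)=\sum_{Mr=N}\bigl(f_1(M)+[2\nmid r]f_2(M)+[3\nmid r]f_3(\pm M)+[\gcd(r,6)=1]f_6(\pm M)\bigr).
\]
Here $\pm=\chi(r)$, the functions $f_1$ and $f_2$ are even, and
\begin{align*}
f_1(M)&=\begin{cases}
4M^4+5040M^2+124416&M\equiv0\bmod6,\\
-12(M-1)(M-7)(M-13)(M-19)&M\equiv1\bmod6,\\
30(M+4)(M-2)(M-8)(M-14)&M\equiv2\bmod6,\\
-40(M^2-9)(M^2-81)&M\equiv3\bmod6,
\end{cases}\\
f_2(M)&=\begin{cases}
704M^4-20160M^2+124416&M\equiv0\bmod3,\\
96(7M^4+10M^3-75M^2+10M+88)&M\equiv2\bmod3,
\end{cases}\\
f_3(M)&=\begin{cases}
-162(13M^4-100M^3+140M^2+400M-768)&M\text{ even},\\
-324(7M^4-40M^3+50M^2+40M-57)&M\text{ odd},
\end{cases}\\
f_6(M)&=2592(M-1)(M-2)(M-3)(M-4).
\end{align*}

We collect the powers of $M$ and pass to Dirichlet series as before, with $y=2^{-z}$ and $y'=3^{-z}$. In the presence of $\chi(M)$ or $\chi(r)$, divisibility of that variable by $2$ contributes an extra sign. The Dirichlet series of the divisor sums then occur with the following multipliers:
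\[
\begin{array}{ll@{\qquad}ll}
\sigma_4:&984, &\sigma_2:&61200-77760y-103680y',\\
S_3:&-480, &S_1:&25440+77760y,\\
T_3:&-12960, &T_1:&-142560-233280y,\\
&&\sigma_0:&68376+29160y+26880y'.
\end{array}
\]
Dividing by $24$ proves the formula.
\end{proof}

\begin{example}
For $N=1,\dots,10$, Theorem \ref{thm:full} gives
\[
0,\quad0,\quad0,\quad0,\quad\tfrac1{60},\quad0,\quad0,\quad\tfrac16,\quad\tfrac1{12},\quad\tfrac9{20}.
\]
These values match the centrally symmetric fullerenes with at most $40$ vertices \cite{FM95}. They are the dodecahedron, one $C_{32}$ with symmetry $D_{3d}$, one $C_{36}$ with symmetry $D_{6h}$, and three $C_{40}$ with symmetries $D_{5d}$, $D_{5d}$ and $D_{2h}$. In the other direction, the term $\sigma_4$ dominates, and
\[
\sum_{N\le L}P(N)\sim\frac{41}{1555200}\Bigl(\sum_{r\ge1}\frac1{r^5}\Bigr)L^5\qquad\text{as }L\to\infty.
\]
\end{example}

\section{Towards the $b$-conjecture}\label{sec:towards}

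Goulden and Jackson \cite{GJ96} conjectured that $H_\Lambda(b)$ has non-negative coefficients. The refinement in \cite{Moz26} asks that all the numbers $a_i$ of Corollary \ref{cor:low} be non-negative. For $\gamma\le1$ this is clear. For $\gamma=2$ it says that $N_{\mathrm{Klein}}(\Lambda)\ge N_{\mathrm{torus}}(\Lambda)$ for every passport. By Corollary \ref{cor:low}, this is equivalent to
\[
\lim_{q\to1}\frac{K_\Lambda(q)}{1-q}\ge0,
\]
which is a statement about the numbers of indecomposable parabolic bundles alone.

We have not been able to prove this inequality. There are two obstacles. The coefficient extraction $[u_\Lambda]$ has alternating signs. Moreover, once \eqref{eq:tame} fails, the star-shaped graph is wild, and its imaginary roots contribute with multiplicities that depend on $q$. Theorem \ref{thm:corr} still holds in that case, but it no longer reduces to a closed formula.

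\end{document}
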